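\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ehr}{Ehr}
\DeclareMathOperator{\des}{des}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wh}{\widehat{\mathcal{W}}}
\newcommand{\Ph}{\widehat{\Pi}}
\newcommand{\Sym}{\mathfrak{S}}

\title{Ehrhart $h^*$-polynomials of permutohedra and partial permutohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A nonzero partition $\lambda$ with at most $m$ parts determines three $m$-dimensional integral polytopes: a permutohedron, an antiblocking permutohedron and a signed permutohedron. These include all partial permutohedra $\P(m,n)$ and, up to translation, all generalized parking function polytopes and all Newton polytopes of Schur polynomials of positive dimension. We give a cancellation-free formula for the Ehrhart polynomial of each of the three polytopes, for every $\lambda$. In each case, the $h^*$-polynomial counts, by descents, the coloured permutations on which a simple merging procedure succeeds. This covers the partial permutohedra with $n<m-1$, which lie outside the range of Behrend's formula, and it does for every integral permutohedron what the formulas of Li and Kim do for hypersimplices. A variant refines Postnikov's mixed Eulerian numbers from volumes to integer points. In the proof, the polytope is cut into half-open cells, each cell is carried by a unimodular map to a union of alcoves, and a reference point is found which detects the missing facets of the cell.
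\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $m$ be a positive integer, and let $\lambda=(\lambda_1,\ldots,\lambda_m)$ be a weakly decreasing sequence of nonnegative integers with $\lambda_1>0$. Put $\lambda_{m+1}=0$. The associated \emph{permutohedron}, \emph{antiblocking permutohedron} and \emph{signed permutohedron} are
\begin{align*}
\Pi(\lambda)&=\conv\{(\lambda_{\sigma(1)},\ldots,\lambda_{\sigma(m+1)})\mid\sigma\in\Sym_{m+1}\},\\
\Ph(\lambda)&=\conv\{(\epsilon_1\lambda_{\sigma(1)},\ldots,\epsilon_m\lambda_{\sigma(m)})\mid\sigma\in\Sym_m,\ \epsilon\in\{0,1\}^m\},\\
\Pi^\pm(\lambda)&=\conv\{(\epsilon_1\lambda_{\sigma(1)},\ldots,\epsilon_m\lambda_{\sigma(m)})\mid\sigma\in\Sym_m,\ \epsilon\in\{-1,1\}^m\}.
\end{align*}
All three have dimension $m$. The partial permutohedron $\P(m,n)$ of Heuer and Striker~\cite{HS} is $\Ph(\lambda)$ with $\lambda_i=\max(n+1-i,0)$.

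The Ehrhart polynomial of an $m$-dimensional integral polytope $P$ can be written uniquely as
\[
\ehr_P(t)=\sum_{k=0}^m h^*_k\binom{t+m-k}{m},
\]
and $h^*_P(z)=\sum_k h_k^*z^k$ is the $h^*$-polynomial of $P$. Stanley~\cite{Sta80} proved that its coefficients are nonnegative integers. The purpose of this paper is to say what they count for the three polytopes above.

A \emph{coloured permutation} will mean a vector $w=(w_1,\ldots,w_m)$ with
\begin{equation}\label{col}
w_j=c_j+\frac{\sigma(j)}{m+1},\qquad c_j\in\{0,1,\ldots,\lambda_1-1\},\quad\sigma\in\Sym_m.
\end{equation}
The \emph{ordinary merging procedure} for $w$ starts from the list $(\lambda_1,\ldots,\lambda_m,0)$ and has $m$ steps. At step $j$, two adjacent entries $u,v$ of the current list with $u>w_j>v$ are replaced by the single entry $w_j$. If there are no such entries, then the procedure fails. The \emph{grounded merging procedure} is the same, except that if $u,v$ occupy the last two positions of the list, then they are replaced by $0$. In both procedures the list stays weakly decreasing, so there is never a choice to make. Let $\W(\lambda)$ and $\Wh(\lambda)$ be the sets of coloured permutations on which the ordinary and the grounded procedure, respectively, succeed.

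In a successful run of either procedure, call step $j$ \emph{low} if $v$ equals the minimum of the current list, and put
\begin{equation}\label{gdef}
g_j=\begin{cases}
j+1,&\text{if step $j$ is not low},\\[1mm]
\frac{1}{j+1}-c_j,&\text{if step $j$ is low and $v=0$},\\[1mm]
\frac{j}{j+1}-c_j,&\text{if step $j$ is low and $v>0$}.
\end{cases}
\end{equation}
The last case does not occur in the grounded procedure. With $\pi=\sigma^{-1}$, let $\des(w)$ be the number of descents of the sequence
\begin{equation}\label{seq}
(0,\,g_{\pi(1)},\,g_{\pi(2)},\,\ldots,\,g_{\pi(m)},\,1).
\end{equation}
For $J\subseteq[m]=\{1,\ldots,m\}$, let $\des_J(w)$ be defined in the same way, but with $g_j=j+1$ for all $j\in J$. Thus $\des=\des_\emptyset$. These statistics are computed with the ordinary procedure on $\W(\lambda)$, and with the grounded procedure on $\Wh(\lambda)$.

\begin{theorem}\label{main}
For every $m$ and every $\lambda$ as above,
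\begin{align}
h^*_{\Pi(\lambda)}(z)&=\sum_{w\in\W(\lambda)}z^{\des(w)},\label{eqA}\\
h^*_{\Ph(\lambda)}(z)&=\sum_{w\in\Wh(\lambda)}z^{\des(w)},\label{eqB}\\
h^*_{\Pi^\pm(\lambda)}(z)&=\sum_{w\in\Wh(\lambda)}\ \sum_{J\subseteq[m]}z^{\des_J(w)}.\label{eqC}
\end{align}
In particular, for all positive integers $m$ and $n$,
\begin{equation}\label{eqP}
\ehr_{\P(m,n)}(t)=\sum_{w\in\Wh(\lambda)}\binom{t+m-\des(w)}{m},\qquad\text{where }\lambda_i=\max(n+1-i,0).
\end{equation}
\end{theorem}

For example, take $\lambda=(2,1)$, so that $\Ph(\lambda)$ is the pentagon $\P(2,2)$. The grounded procedure fails on $(\frac43,\frac53)$, and the other seven coloured permutations give the following data.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
w&\text{list after step 1}&\text{low steps}&\text{sequence \eqref{seq}}&\des(w)\\\hline
(\frac23,\frac13)&(2,0)&1,2&(0,\frac13,\frac12,1)&0\\
(\frac13,\frac23)&(2,0)&1,2&(0,\frac12,\frac13,1)&1\\
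(\frac13,\frac53)&(2,0)&1,2&(0,\frac12,-\frac23,1)&1\\
(\frac23,\frac43)&(2,0)&1,2&(0,-\frac23,\frac12,1)&1\\
(\frac43,\frac23)&(\frac43,0)&2&(0,2,\frac13,1)&1\\
(\frac53,\frac13)&(\frac53,0)&2&(0,\frac13,2,1)&1\\
(\frac53,\frac43)&(\frac53,0)&2&(0,-\frac23,2,1)&2
\end{array}
\]
Hence $h^*_{\P(2,2)}(z)=1+5z+z^2$ and $\ehr_{\P(2,2)}(t)=(7t^2+7t+2)/2$, in agreement with~\cite{Beh}.

The proof of Theorem~\ref{main} fixes the coordinates of an integer point one at a time. Each slice is again a polytope of the same kind, and one merge describes how its parameters change. When the merged values are used as new coordinates, the inequalities on sums of coordinates turn into order relations. The main issue is then to assign the boundary points to cells. This must be done without creating lower-dimensional pieces, even when $\lambda$ has repeated parts, and in a way which is compatible with a subdivision of every cell into half-open unimodular simplices.

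Section~\ref{prop} collects known properties of the polytopes and earlier results on their Ehrhart polynomials. Section~\ref{conn} describes the earlier constructions on which the proof draws. The proof is in Section~\ref{proof}, and Section~\ref{disc} contains consequences and remaining questions.

\section{Properties of the polytopes}\label{prop}

For a vector $a$ and a set $S$ of indices, write $a(S)=\sum_{i\in S}a_i$. Put $\Lambda_k=\lambda_1+\cdots+\lambda_k$. Only (i) and (ii) below are needed for Theorem~\ref{main}.

\begin{enumerate}[label=(\roman*),leftmargin=9mm,itemsep=1mm]
\item Rado's theorem and its analogues for weak majorization (see~\cite{MOA}) give
\begin{equation}\label{ineq}
\begin{aligned}
\Pi(\lambda)&=\{a\in\R^{m+1}\mid a(S)\le\Lambda_{|S|}\text{ for all }S,\ \ a([m+1])=\Lambda_{m+1}\},\\
\Ph(\lambda)&=\{a\in\R_{\ge0}^m\mid a(S)\le\Lambda_{|S|}\text{ for all }S\},\\
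\Pi^\pm(\lambda)&=\{a\in\R^m\mid(|a_1|,\ldots,|a_m|)\in\Ph(\lambda)\}.
\end{aligned}
\end{equation}

\item The identification of $\P(m,n)$ as an antiblocking permutohedron is~\cite[Cor.~5.8]{BCC}.

\item The convex hull of the $(b_1,\ldots,b_m)$-parking functions is the translate by $(1,\ldots,1)$ of $\Ph(\lambda)$, where $\lambda_i=b_1+\cdots+b_{m+1-i}-1$; see~\cite[Sec.~2]{HLTV}. If $\lambda$ consists of $k$ ones followed by zeros, then $\Pi(\lambda)$ is a hypersimplex and $\Ph(\lambda)$ is the independence polytope of a uniform matroid. In general, the integer points of $\Pi(\lambda)$ are the exponents of the monomials in the Schur polynomial $s_\lambda$ in $m+1$ variables.

\item Postnikov~\cite[Thm.~11.3]{Pos} counted the integer points in any Minkowski sum of dilated coordinate simplices. Behrend~\cite{Beh} used this to obtain a closed formula for $\ehr_{\P(m,n)}(t)$ when $n\ge m-1$. Liu and Thawinrak~\cite{LT}, and Hill, Luo, Trinh and Vindas-Mel\'endez~\cite{HLTV}, obtained formulas of Postnikov's type for general parking function polytopes. The Minkowski coefficients there can be negative, and the resulting sums then involve cancellation.

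\item Combinatorial interpretations of $h^*$-polynomials were found by Li~\cite{Li} for half-open hypersimplices, by Kim~\cite{Kim} (proving a conjecture of Early) for hypersimplices, and by Beck, Jochemko and McCullough~\cite{BJM} for zonotopes, which include the regular permutohedron. Formulas for positroid polytopes and other alcoved polytopes are due to Jiang~\cite{Jia} and to Bullock and Jiang~\cite{BJ}. A general $\Pi(\lambda)$ is not a zonotope. Nor is it an alcoved polytope of type~$A$, since it has $2^{m+1}-2$ facets, which exceeds $m(m+1)$ for $m\ge3$. We know of no earlier interpretation for general $\lambda$.
\end{enumerate}

\section{Connections with other constructions}\label{conn}

The merging procedure is closely related to earlier work on the volume of $\Pi(\lambda)$, and the passage to integer points uses a standard device.

\begin{enumerate}[label=(\roman*),leftmargin=9mm,itemsep=1mm]
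\item \emph{Slices and cubes.} G.~Liu~\cite{Liu} used the fact that coordinate slices of a permutohedron are permutohedra to interpret the mixed Eulerian numbers. Repeated slicing cuts the permutohedron into combinatorial cubes which are images of faces of a Gelfand--Zetlin polytope. This decomposition is due to Harada, Horiguchi, Masuda and Park~\cite{HHMP}, and is studied further in~\cite{NT1,Lia}. Slices of parking function polytopes are described in~\cite[Sec.~3]{HLTV}. The cells in Subsection~\ref{cells} are half-open versions of these cubes and of their antiblocking analogues.

\item \emph{Parking procedures.} Regard the $m$ adjacent pairs of the initial list as parking spots, and regard a merge as filling a spot. Then car $j$ prefers the spot whose interval contains $w_j$. If that spot is taken, the car moves to the nearest free spot on one side, the side being decided by comparing $w_j$ with the last car to have parked in the occupied block. Up to conventions, the ordinary procedure is therefore the one used by Nadeau and Tewari~\cite{NT2} to compute the cohomology class of the permutohedral variety; see also~\cite{Nad}.

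\item \emph{Half-open decompositions.} Removing from each simplex of a triangulation the facets visible from a fixed generic point is a well-known way of making the simplices disjoint~\cite{KV}. Here a different point is used for each cell. The choice of closed and open facets by means of low steps, the construction of these points, and the resulting statistic~\eqref{gdef} are the new ingredients.
\end{enumerate}

\section{Proof of Theorem~\ref{main}}\label{proof}

The ordinary case, which concerns $\Pi(\lambda)$, and the grounded case, which concerns $\Ph(\lambda)$ and $\Pi^\pm(\lambda)$, are treated together. There are three steps.

\begin{itemize}[leftmargin=6mm,itemsep=1mm]
\item In Subsection~\ref{cells}, the integer points of each dilate are put in bijection with those of a family of half-open cells defined by order relations; see~\eqref{sum1} and~\eqref{sum2}.
\item In Subsection~\ref{points}, a point is constructed for each cell which satisfies its weak inequalities and violates its strict ones; see~\eqref{signs}.
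\item In Subsection~\ref{alcoves}, this point is used to split the cell into half-open unimodular simplices indexed by coloured permutations.
\end{itemize}

\subsection{Decomposition into half-open cells}\label{cells}

Let $\nu=(\nu_1,\ldots,\nu_{k+1})$ be a weakly decreasing list of integers, with $\nu_{k+1}=0$ in the grounded case, and put $N_r=\nu_1+\cdots+\nu_r$. Define
\[
Q(\nu)=\begin{cases}
\{a\in\R^{k+1}\mid a(S)\le N_{|S|}\text{ for all }S,\ \ a([k+1])=N_{k+1}\},&\text{in the ordinary case},\\
\{a\in\R^k_{\ge0}\mid a(S)\le N_{|S|}\text{ for all }S\},&\text{in the grounded case}.
\end{cases}
\]
By~\eqref{ineq}, $Q(t\lambda_1,\ldots,t\lambda_m,0)$ is $t\,\Pi(\lambda)$ or $t\,\Ph(\lambda)$, respectively. If $k=0$, then $Q(\nu)$ is a single integer point. If $k\ge1$, then every $a\in Q(\nu)$ satisfies $\nu_{k+1}\le a_1\le\nu_1$.

Suppose that $a_1$ is an integer with $\nu_{i+1}\le a_1\le\nu_i$, and put
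\begin{equation}\label{reflect}
x=\nu_i+\nu_{i+1}-a_1.
\end{equation}
Let $\nu'$ be obtained from $\nu$ by replacing $\nu_i,\nu_{i+1}$ with $x$, or with $0$ if $i=k$ in the grounded case. Then $\nu'$ is weakly decreasing, and
\begin{equation}\label{slice}
\{a'\mid(a_1,a')\in Q(\nu)\}=Q(\nu').
\end{equation}
To see this, note that the inequalities for $S$ and for $S\cup\{1\}$ together bound a sum of $r$ coordinates of $a'$ by $\min(N_r,\,N_{r+1}-a_1)$. Now $(N_{r+1}-a_1)-N_r=\nu_{r+1}-a_1$ is nonnegative for $r<i$ and nonpositive for $r\ge i$. So the bound is $N_r$ for $r<i$, and $N_{r+1}-a_1$ for $r\ge i$. In both ranges it equals $\nu'_1+\cdots+\nu'_r$. (If $i=k$ in the grounded case, then only $r<i$ occurs.) The remaining conditions, namely the total sum in the ordinary case and nonnegativity in the grounded case, also agree. This proves~\eqref{slice}.

To iterate~\eqref{slice}, consider \emph{formal lists}, whose entries are integer constants or variables $X_1,\ldots,X_m$. Call a pair of adjacent entries \emph{inactive} if the entries are equal constants, and \emph{active} otherwise. A \emph{schedule} $s$ starts from the formal list $(\lambda_1,\ldots,\lambda_m,0)$ and, for $j=1,\ldots,m$ in turn, chooses an active pair $(U_j,V_j)$ and replaces it with $X_j$. In the grounded case, a pair in the last two positions is replaced with the constant $0$ instead. Step $j$ of a schedule is called \emph{low} if the chosen pair is the last active pair of the list.

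The following facts hold at every stage of a schedule.
\begin{enumerate}[label=(\alph*),leftmargin=12mm,itemsep=0.5mm]
\item If the list has at least two entries, then it has an active pair.
\item If step $j$ is low, then all entries after $V_j$ are the constant $0$. Moreover, either $V_j$ is the constant $0$, or the case is ordinary and $V_j=X_i$ for a low step $i<j$.
\item Every entry which comes after a constant $0$, or after a variable $X_i$ with step $i$ low, is the constant $0$.
\end{enumerate}

Indeed, a constant in the last position is always $0$, and a constant in the first position of a list with at least two entries is always $\lambda_1>0$. So such a list cannot consist of equal constants, which gives~(a).

For~(b), suppose first that $V_j$ is not the last entry. All later pairs are inactive, so the entries from $V_j$ onwards are equal constants, and hence are $0$. If $V_j$ is the last entry and is not the constant $0$, then it is a variable $X_i$ which was created from a pair in the last two positions. This happens only in the ordinary case, and step $i$ was then low.

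Statement~(c) is true when the entry in question first appears, by~(b) in the case of a variable. The pairs formed by the later entries are inactive and cannot be chosen, so these entries are unchanged for as long as the entry in question survives. This gives~(c).

Each $U_j$ and $V_j$ is a constant or a variable $X_i$ with $i<j$, and will be regarded as an affine function on $\R^m$. Let $s$ be a schedule and let $J\subseteq[m]$, with $J=\emptyset$ in the ordinary case. Put
\[
H=\{j\in[m]\mid\text{step $j$ is not low, or }j\in J\},
\]
and define the half-open cell
\begin{equation}\label{cell}
C(s,J)=\left\{x\in\R^m\ \left|\
\begin{array}{ll}
V_j(x)\le x_j<U_j(x)&\text{for }j\in H,\\
V_j(x)\le x_j\le U_j(x)&\text{for }j\notin H
\end{array}\right.\right\}.
\end{equation}

Let $P=\Pi(\lambda)$ in the ordinary case and $P=\Ph(\lambda)$ in the grounded case. We claim that, for every positive integer $t$,
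\begin{equation}\label{sum1}
\ehr_P(t)=\sum_s\bigl|t\,C(s,\emptyset)\cap\Z^m\bigr|,
\end{equation}
where the sum is over all schedules.

To prove this, choose the coordinates $a_1,a_2,\ldots$ of an integer point of $tP$ in turn. Suppose that $a_1,\ldots,a_{j-1}$ have been encoded by $j-1$ steps of a schedule and integers $x_1,\ldots,x_{j-1}$, in such a way that the remaining coordinates range over the integer points of $Q(\nu)$. Here $\nu$ is the current formal list, with constants multiplied by $t$ and with each $X_i$ set to $x_i$. This is true for $j=1$.

To an active pair whose entries have values $u\ge v$ in $\nu$, assign the interval $[v,u]$ if it is the last active pair, and the interval $(v,u]$ otherwise. A last active pair exists by~(a), and the two entries of an inactive pair have equal values. Hence these intervals, some of which may be empty, partition $[\min\nu,\max\nu]$. Choosing the integer $a_j$ is therefore equivalent to choosing an active pair together with an integer $x_j=u+v-a_j$, subject to $v\le x_j\le u$ for the last active pair and $v\le x_j<u$ for any other. By~\eqref{slice}, the same description of the remaining coordinates holds at the next step. After $m$ steps a single integer point is left, and~\eqref{sum1} follows.

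In the grounded case, $a_j=(u-x_j)+v$ is a sum of two nonnegative terms. If $x_j=u$, then step $j$ is low and $v=0$ by~(b). Thus $a_j\ne0$ if and only if $x_j<u$. By~\eqref{ineq}, an integer point of $t\,\Pi^\pm(\lambda)$ is determined by the set $J$ of its negative coordinates, together with an integer point $a$ of $t\,\Ph(\lambda)$ for which $a_j\ne0$ for all $j\in J$. Therefore
\begin{equation}\label{sum2}
\ehr_{\Pi^\pm(\lambda)}(t)=\sum_s\sum_{J\subseteq[m]}\bigl|t\,C(s,J)\cap\Z^m\bigr|,
\end{equation}
where $s$ runs over the grounded schedules.

\subsection{Construction of reference points}\label{points}

Fix $s$ and $J$, and define $y\in\R^m$ by
\begin{equation}\label{ydef}
y_j=\begin{cases}
(j+1)\lambda_1+\frac1{j+1},&\text{if }j\in H,\\[1mm]
\frac1{j+1},&\text{if $j\notin H$ and $V_j$ is the constant $0$},\\[1mm]
\frac j{j+1},&\text{if $j\notin H$ and $V_j$ is a variable}.
\end{cases}
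\end{equation}
These cases are exhaustive by~(b). We claim that
\begin{equation}\label{signs}
y_j>V_j(y)\text{ for all }j,\qquad y_j>U_j(y)\text{ for }j\in H,\qquad y_j<U_j(y)\text{ for }j\notin H.
\end{equation}

If $j\in H$, then $y_j$ exceeds $\lambda_1$ and every $y_i$ with $i<j$. So it exceeds both $U_j(y)$ and $V_j(y)$.

If $j\notin H$ and $V_j=0$, then $y_j>0=V_j(y)$. Since the pair $(U_j,V_j)$ is active, $U_j$ is either a positive integer or a variable $X_i$ with $i<j$. In the second case, $y_i\ge\frac1{i+1}$ by~\eqref{ydef}. In both cases, $U_j(y)>\frac1{j+1}=y_j$.

Finally, suppose that $j\notin H$ and $V_j=X_i$. By~(b), the case is ordinary, so that $J=\emptyset$, and step $i$ is low. Hence $i\notin H$ and $y_i\le\frac i{i+1}<y_j$. The entry $U_j$ is followed by a variable, so by~(c) it is neither the constant $0$ nor a variable created at a low step. It is thus a positive integer or a variable with index in $H$, and $U_j(y)\ge1>y_j$. This completes the proof of~\eqref{signs}.

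For $x\in\R^m$, write $x^\varepsilon=(1-\varepsilon)x+\varepsilon y$. If $\varphi$ is an affine function with $\varphi(y)\ne0$, then
\begin{equation}\label{perturb}
\varphi(x^\varepsilon)>0\text{ for all small }\varepsilon>0\quad\Longleftrightarrow\quad
\begin{cases}\varphi(x)\ge0,&\text{if }\varphi(y)>0,\\ \varphi(x)>0,&\text{if }\varphi(y)<0.\end{cases}
\end{equation}
Let $C^\circ(s)=\{x\in\R^m\mid V_j(x)<x_j<U_j(x)\text{ for all }j\}$. Combining~\eqref{cell}, \eqref{signs} and~\eqref{perturb} gives
\begin{equation}\label{cellpert}
C(s,J)=\{x\in\R^m\mid x^\varepsilon\in C^\circ(s)\text{ for all small }\varepsilon>0\}.
\end{equation}

\subsection{Enumeration of alcoves}\label{alcoves}

The hyperplanes $x_i\in\Z$ and $x_i-x_j\in\Z$, for $i\ne j$, cut $\R^m$ into open simplices called \emph{alcoves}. Those in $(0,\lambda_1)^m$ are the sets
\[
A(w)=\{x\in\R^m\mid0<x_{\pi(1)}-c_{\pi(1)}<\cdots<x_{\pi(m)}-c_{\pi(m)}<1\},
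\]
one for each coloured permutation $w$, where $c$ and $\sigma$ are as in~\eqref{col} and $\pi=\sigma^{-1}$. Note that $w\in A(w)$.

The set $C^\circ(s)$ lies in $(0,\lambda_1)^m$, by induction on the coordinates. Each of its defining inequalities compares a coordinate with an integer or with another coordinate. Hence $A(w)$ is contained in $C^\circ(s)$ if $w\in C^\circ(s)$, and is disjoint from $C^\circ(s)$ otherwise.

The entries of a coloured permutation $w$ are distinct and are not integers. So when a formal list is evaluated at $w$, a pair is active exactly when its two values differ. It follows that $w\in C^\circ(s)$ if and only if the merging procedure succeeds on $w$ and merges the pairs prescribed by $s$. Thus each element of $\W(\lambda)$, or of $\Wh(\lambda)$ in the grounded case, lies in $C^\circ(s)$ for exactly one schedule $s$, and no other coloured permutation lies in any $C^\circ(s)$. For the same reason, the low steps of the run on $w$ are the low steps of $s$, and $v=0$ at step $j$ of the run exactly when $V_j$ is the constant $0$.

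The fractional parts of $y_1,\ldots,y_m$ are nonzero and distinct, because the third case of~\eqref{ydef} requires $j\ge2$. So $y$ lies on none of the hyperplanes above. Since these hyperplanes form a locally finite family, for each $x\in\R^m$ there is a unique alcove which contains $x^\varepsilon$ for all small $\varepsilon>0$. Equation~\eqref{cellpert} now gives the disjoint union
\begin{equation}\label{union}
C(s,J)=\bigsqcup_{w\in C^\circ(s)}\{x\in\R^m\mid x^\varepsilon\in A(w)\text{ for all small }\varepsilon>0\},
\end{equation}
taken over the coloured permutations in $C^\circ(s)$.

Fix such a $w$, and let $b_0(x),\ldots,b_m(x)$ be the successive differences of the sequence
\begin{equation}\label{xseq}
(0,\,x_{\pi(1)}-c_{\pi(1)},\,\ldots,\,x_{\pi(m)}-c_{\pi(m)},\,1),
\end{equation}
so that $A(w)$ is defined by $b_0(x),\ldots,b_m(x)>0$. By~\eqref{perturb}, the piece of~\eqref{union} indexed by $w$ is defined by $b_k(x)\ge0$ for all $k$, with strict inequality whenever $b_k(y)<0$. The number $e$ of strict inequalities is the number of descents of~\eqref{xseq} at $x=y$. It is at most $m$, since $b_0+\cdots+b_m=1$.

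The map $x\mapsto(t\,b_0(x/t),\ldots,t\,b_m(x/t))$ is a bijection from $\Z^m$ to the set of vectors in $\Z^{m+1}$ with sum $t$. Under this map, the integer points in the $t$th dilate of the piece become the nonnegative such vectors in which $e$ specified entries are positive. There are $\binom{t+m-e}{m}$ of these.

It remains to identify $e$. For $j\notin H$, equations~\eqref{gdef} and~\eqref{ydef} give $y_j-c_j=g_j<1$. For $j\in H$, the bounds $0\le c_j\le\lambda_1-1$ give
\[
j\lambda_1+1<y_j-c_j<(j+1)\lambda_1+1.
\]
So the numbers $y_j-c_j$ with $j\in H$ exceed $1$ and increase with $j$, just as the numbers $j+1$ do. Hence~\eqref{xseq} at $x=y$ is in the same relative order as the sequence which defines $\des_J(w)$, and $e=\des_J(w)$. Therefore
\[
\bigl|t\,C(s,J)\cap\Z^m\bigr|=\sum_{w\in C^\circ(s)}\binom{t+m-\des_J(w)}{m}.
\]
Substituting this into~\eqref{sum1} and~\eqref{sum2} gives~\eqref{eqA}--\eqref{eqC}, and~\eqref{eqP} is a case of~\eqref{eqB}. \qed

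\section{Discussion}\label{disc}

We close with some consequences and limitations of Theorem~\ref{main}.

\begin{enumerate}[label=(\roman*),leftmargin=9mm,itemsep=2mm]
\item The proof also gives one cancellation-free polynomial which counts the integer points for all $\lambda$ at once. Put $\mu_i=\lambda_i-\lambda_{i+1}$, and suppose first that every $\mu_i$ is positive. In Subsection~\ref{alcoves}, use the hyperplanes $x_j=\lambda_i$ and $x_j=x_k$ in place of the alcove hyperplanes. They still include the bounding hyperplanes of every $C^\circ(s)$, and they avoid $y$.

A region $D$ of this arrangement in $(0,\lambda_1)^m$ is specified by a distribution of $1,\ldots,m$ into $m$ ordered lists. The $i$th list $j_1,\ldots,j_{r_i}$ records that $\lambda_{i+1}<x_{j_1}<\cdots<x_{j_{r_i}}<\lambda_i$. The merging procedure runs in the same way at every point of $D$. If it succeeds, let $y$ be given by~\eqref{ydef} with $J=\emptyset$, and let $e_i$ be the number of descents of $(\lambda_{i+1},y_{j_1},\ldots,y_{j_{r_i}},\lambda_i)$. Both the success of the procedure and the numbers $e_i$ depend only on the distribution, and not on $\lambda$. The pieces in~\eqref{union} are now products of half-open dilated simplices, so
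\begin{equation}\label{multi}
\bigl|\Pi(\lambda)\cap\Z^{m+1}\bigr|=\sum_{D\text{ successful}}\ \prod_{i=1}^m\binom{\mu_i+r_i-e_i}{r_i}.
\end{equation}
The grounded procedure gives the same formula for $\Ph(\lambda)$.

Each of these polytopes is a Minkowski sum of fixed integral polytopes dilated by $\mu_1,\ldots,\mu_m$. Its number of integer points is therefore a polynomial in $\mu\in\Z_{\ge0}^m$, by McMullen's theorem~\cite{McM}. Hence~\eqref{multi} holds for all $\lambda$, and no term is negative because $e_i\le r_i$. For example, when $m=2$,
\[
\bigl|\Pi(\lambda)\cap\Z^3\bigr|=\binom{\mu_1}{2}+2\mu_1(\mu_2+1)+\binom{\mu_2+2}{2}.
\]
The terms of top degree in~\eqref{multi} show that the number of successful distributions with given $r_1,\ldots,r_m$ is the mixed Eulerian number $A_{r_1,\ldots,r_m}$ of~\cite[Sec.~16]{Pos}. Thus $(e_1,\ldots,e_m)$ is a statistic which upgrades Postnikov's volume formula to a count of integer points.

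\item For $n\ge m-1$, the sum~\eqref{eqP} is evaluated in closed form by~\cite[Thm.~1]{Beh}. That result rests on a decomposition of $\P(m,n)$ as a Minkowski sum of simplices, which requires $n\ge m-1$. In the present approach, the only new feature for smaller $n$ is a longer run of inactive pairs at the end of the initial list.

\item If $\lambda$ consists of $k$ ones followed by zeros, then coloured permutations are ordinary permutations, and after step $j$ of the ordinary procedure the only noninteger entry of the list is $w_j$. So $\W(\lambda)$ consists of the permutations with $k-1$ ascents, and the simplices are those of Stanley's triangulation of the hypersimplex~\cite{Sta77}, which also underlies~\cite{Li}. For the octahedron, $\lambda=(1,1,0)$, the permutations $213$, $312$, $231$, $132$ have $\des$ equal to $0$, $1$, $1$, $2$, giving $1+2z+z^2$.

\item Two natural questions are not settled here. First, the $h^*$-polynomials of hypersimplices were recently shown to be unimodal~\cite{Uni}, a case of the conjecture of De Loera, Haws and K\"oppe~\cite{DHK} for matroid polytopes. Theorem~\ref{main} turns the corresponding question for all permutohedra into one about an explicit statistic, but does not answer it. Second, the proof depends on the symmetry behind~\eqref{slice}, and we do not have a comparable formula for arbitrary generalized permutohedra.
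\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BJM} M.~Beck, K.~Jochemko and E.~McCullough, \emph{$h^*$-polynomials of zonotopes}, Trans. Amer. Math. Soc. \textbf{371} (2019).

\bibitem{Beh} R.~E.~Behrend, \emph{Ehrhart polynomials of partial permutohedra}, arXiv preprint, March 2024.

\bibitem{BCC} R.~E.~Behrend, F.~Castillo, A.~Chavez, A.~Diaz-Lopez, L.~Escobar, P.~E.~Harris and E.~Insko, \emph{Partial permutohedra}, arXiv:2207.14253.

\bibitem{BJ} E.~Bullock and Y.~Jiang, \emph{The Ehrhart series of alcoved polytopes}, arXiv preprint, 2024.

\bibitem{DHK} J.~A.~De Loera, D.~C.~Haws and M.~K\"oppe, \emph{Ehrhart polynomials of matroid polytopes and polymatroids}, Discrete Comput. Geom. \textbf{42} (2009).

\bibitem{HHMP} M.~Harada, T.~Horiguchi, M.~Masuda and S.~Park, \emph{The volume polynomial of regular semisimple Hessenberg varieties and the Gelfand--Zetlin polytope}, Proc. Steklov Inst. Math. \textbf{305} (2019).

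\bibitem{HS} D.~Heuer and J.~Striker, \emph{Partial permutation and alternating sign matrix polytopes}, SIAM J. Discrete Math. \textbf{36} (2022).

\bibitem{HLTV} C.~Hill, A.~Luo, V.~Trinh and A.~R.~Vindas-Mel\'endez, \emph{Lattice slices, Ehrhart polynomials, and magic positivity of generalized parking-function polytopes}, arXiv:2607.15503.

\bibitem{Jia} Y.~Jiang, \emph{The Ehrhart $h^*$-polynomials of positroid polytopes}, arXiv preprint, 2024.

\bibitem{Kim} D.~Kim, \emph{A combinatorial formula for the Ehrhart $h^*$-vector of the hypersimplex}, J. Combin. Theory Ser.~A \textbf{173} (2020).

\bibitem{KV} M.~K\"oppe and S.~Verdoolaege, \emph{Computing parametric rational generating functions with a primal Barvinok algorithm}, Electron. J. Combin. \textbf{15} (2008).

\bibitem{Li} N.~Li, \emph{Ehrhart $h^*$-vectors of hypersimplices}, Discrete Comput. Geom. \textbf{48} (2012).

\bibitem{Lia} C.~Lian, \emph{The HHMP decomposition of the permutohedron and degenerations of torus orbits in flag varieties}, arXiv:2309.01747.

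\bibitem{LT} F.~Liu and W.~Thawinrak, \emph{Parking function polytopes}, arXiv preprint.

\bibitem{Liu} G.~Liu, \emph{Mixed volumes of hypersimplices}, Electron. J. Combin. \textbf{23} (2016).

\bibitem{MOA} A.~W.~Marshall, I.~Olkin and B.~C.~Arnold, \emph{Inequalities: theory of majorization and its applications}, 2nd ed., Springer, 2011.

\bibitem{McM} P.~McMullen, \emph{Valuations and Euler-type relations on certain classes of convex polytopes}, Proc. London Math. Soc. \textbf{35} (1977).

\bibitem{Nad} P.~Nadeau, \emph{Bilateral parking procedures}, arXiv:2602.17210.

\bibitem{NT1} P.~Nadeau and V.~Tewari, \emph{Remixed Eulerian numbers}, arXiv:2208.04128.

\bibitem{NT2} P.~Nadeau and V.~Tewari, \emph{Forest polynomials and the class of the permutahedral variety}, Adv. Math. \textbf{453} (2024).

\bibitem{Pos} A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), arXiv:math/0507163.

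\bibitem{Sta77} R.~P.~Stanley, \emph{Eulerian partitions of a unit hypercube}, in: Higher Combinatorics (M.~Aigner, ed.), Reidel, 1977.

\bibitem{Sta80} R.~P.~Stanley, \emph{Decompositions of rational convex polytopes}, Ann. Discrete Math. \textbf{6} (1980).

\bibitem{Uni} \emph{Unimodality of the hypersimplex}, arXiv:2612.39016.

\end{thebibliography}

\end{document}
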